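\documentclass[letterpaper,11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{booktabs,longtable}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\renewcommand\vec{\bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Geo}{\mathrm{Geo}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}
\algtext*{EndFor}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Optimal Randomized Algorithms for Energy Conservation\\ in Heterogeneous Data Centers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A data center saves energy by switching off servers that it does not need, but every restart has a price. For $d$ server types with individual operating and switching costs, Albers and Quedenfeld (2021) proved that the best deterministic online algorithm is $2d$-competitive, and they gave a randomized algorithm with ratio $\frac{e}{e-1}d$.

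We determine the optimal randomized competitive ratio for every $d$. It is the number $R_d$ defined by $R_0=0$ and $R_{j+1}=R_j+(R_j-1)/(e^{R_j-1}-1)$, which grows as $\ln d+\ln\ln d+1+o(1)$. Our algorithm computes integral schedules, works for any number of servers of each type and allows inefficient types. The matching lower bound needs only one server per type. If the operating costs vary arbitrarily over time, the same algorithm with other parameters achieves the ratio $R_d+1+o(1)$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The load of a data center fluctuates, and a server that runs idle still draws a large share of its peak power. It therefore pays to adapt the number of active servers to the load~\cite{LWAT13}. Restarting a server is costly too, so an idle server should be switched off only if it will not be needed soon. This decision has to be made without knowing the future load.

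If the servers differ, one must also decide which of them to start. A machine that is cheap to start suits a short peak, whereas a machine that is cheap to run suits a long period of work. In all previous competitive guarantees for this problem, each additional server type adds a constant to the ratio. We show that with randomization the dependence on the number of types is logarithmic, and we find its exact form.

\textbf{Problem Formulation}
We use the model of Albers and Quedenfeld~\cite{AQ21a}. For $j\in\{1,\dots,d\}$, the data center has $m_j$ servers of type $j$. Powering up such a server costs $\beta_j\ge0$, and powering it down is free. While active, it costs $l_{t,j}\ge 0$ in time slot $t$. In the \emph{basic setting}, which is the one studied in~\cite{AQ21a}, the operating cost $l_{t,j}=l_j$ does not depend on $t$. In slot $t\in\{1,\dots,T\}$, an integral job volume $\lambda_t$ with $0\le\lambda_t\le\sum_j m_j$ has to be processed.

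A schedule $X=(\vec x_1,\dots,\vec x_T)$ specifies the number $x_{t,j}\in\{0,\dots,m_j\}$ of active servers of each type in each slot, where $\vec x_0=\vec x_{T+1}=\vec 0$. It is feasible if $\sum_j x_{t,j}\ge\lambda_t$ for all $t$, and its cost is
\begin{equation}\label{eq:cost}
C(X)\coloneqq\sum_{t=1}^T\sum_{j=1}^d\Big(l_{t,j}\,x_{t,j}+\beta_j\,(x_{t,j}-x_{t-1,j})^+\Big).
\end{equation}
Let $\OPT$ be the least cost of a feasible schedule. An online algorithm learns $\lambda_t$ and $l_{t,1},\dots,l_{t,d}$ at the start of slot $t$ and must then choose $\vec x_t$. It does not know $T$. A randomized algorithm is $r$-competitive if its expected cost is at most $r\cdot\OPT$ on every instance. Thus the adversary is oblivious. Our lower bound also holds if an additive constant is allowed.

A type $j$ of the basic setting is called \emph{inefficient} if $l_j\ge l_{j'}$ and $\beta_j\ge\beta_{j'}$ for some $j'\neq j$. Such types are excluded in~\cite{AQ21a}. We allow them.

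\textbf{Our contribution}
Define
\begin{equation}\label{eq:R}
R_0\coloneqq0,\qquad R_{j}\coloneqq R_{j-1}+\frac{R_{j-1}-1}{e^{R_{j-1}-1}-1}\quad\text{for } j\ge1 .
\end{equation}
We prove that the optimal randomized competitive ratio in the basic setting is exactly $R_d$, and that $R_d=\ln d+\ln\ln d+1+o(1)$. To our knowledge, the best previous upper bound was $\frac{e}{e-1}d$~\cite{AQ21a}, and no randomized lower bound growing with $d$ was known. Table~\ref{tab:values} shows that the improvement starts at $d=2$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
\toprule
Number of types $d$ & 1 & 2 & 3 & 4 & 5 & 10\\
\midrule
Deterministic, optimal~\cite{AQ21a} & 2 & 4 & 6 & 8 & 10 & 20\\
Randomized~\cite{AQ21a} & 1.582 & 3.164 & 4.746 & 6.328 & 7.910 & 15.820\\
Randomized, optimal ($R_d$) & 1.582 & 2.319 & 2.800 & 3.157 & 3.439 & 4.332\\
\bottomrule
\end{tabular}
\caption{Competitive ratios in the basic setting, rounded to three decimals.}
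\label{tab:values}
\end{table}

In Section~\ref{sec:alg}, we present an $R_d$-competitive algorithm (Theorem~\ref{thm:upper}). At the start, it draws a random reward for each server type. In every slot, it solves the offline problem for the jobs seen so far, where each server that is still active at the end earns its reward. It then adopts the last configuration of this solution. The guarantee extends to time-dependent operating costs whose order never changes, such as $l_{t,j}=p_t\,l_j$ for a varying electricity price $p_t$.

In Section~\ref{sec:time}, we allow arbitrary time-dependent operating costs and obtain the ratio $\ln d+\ln\ln d+2+o(1)$ (Theorem~\ref{thm:time}).

In Section~\ref{sec:lower}, we prove that no randomized algorithm is better than $R_d$-competitive (Theorem~\ref{thm:lower}). This holds in the basic setting, without inefficient types and with a single server of each type.

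\textbf{Related work}
Lin et al.~\cite{LWAT13} studied right-sizing for identical servers with convex, load-dependent operating costs and fractional schedules. Their ratio of $3$ was lowered to $2$ by Bansal et al.~\cite{BGK15}. For integral schedules in that model, Albers and Quedenfeld~\cite{AQ18} obtained the optimal ratios $3$ (deterministic) and $2$ (randomized). For heterogeneous servers, they extended the deterministic $2d$ bound of~\cite{AQ21a} to inefficient types in~\cite{AQ21b}. That paper also gives deterministic ratios of $2d+1$ for load-dependent costs and $2d+1+\epsilon$ for costs depending on both load and time. Albers~\cite{Albers17} solved the load-independent offline problem with minimum-cost flows.

Minimizing the work function plus a random linear term is a known idea. In one dimension it is the Randomly Biased Greedy algorithm of Andrew et al.~\cite{ABL13}, and it resembles Follow the Perturbed Leader~\cite{KV05}. Sellke~\cite{Sellke20} averages such minimizers over a uniformly random linear term and obtains a $(d+1)$-competitive algorithm for chasing convex functions; see also Argue et al.~\cite{AGGT20}. From Sellke's analysis we take two steps: the use of the conjugate of the work function, and integration by parts to bound the movement. What we add is a different truncated exponential distribution for each type, combined with the fact that server types are substitutes for one another. This fact is an instance of a general property of network flows~\cite{GP81}, known as $\mathrm{M}^\natural$-convexity~\cite{Murota03}. It removes the linear dependence on $d$ and allows us to follow a single integral minimizer. Hence we need no rounding, which~\cite{AQ21a,AQ21b} identify as the obstacle to using fractional algorithms. For $d=1$, our distribution is the classical one for ski rental~\cite{KMMO94}, which is also used in~\cite{AQ21a}.

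Logarithmic ratios are known for related problems, among them fractional covering with movement costs~\cite{BCN14} and Meyerson's Parking Permit Problem~\cite{Meyerson05}, where the duration of a permit is fixed at the time of purchase. For $K$ permit types, Coester and Turoczy~\cite{CT26} recently proved a randomized lower bound $S_K=\ln K+\ln\ln K+o(1)$ and an upper bound of $S_K+2+o(1)$. Their numbers $S_K$ satisfy the same recursion as $R_j-1$, with a different initial value. We do not use their results, and we do not settle their conjecture that $S_K$ is tight. A single step of~\eqref{eq:R} is the competitive ratio of an unfair task system on two states, as studied by Blum et al.~\cite{BKRS00} and Seiden~\cite{Seiden99}. Our lower bound follows their idea of nesting such systems on widely separated scales.

\section*{Notation}
We write $[k]\coloneqq\{1,\dots,k\}$, $[k:k']\coloneqq\{k,\dots,k'\}$ and $(x)^+\coloneqq\max(x,0)$. For vectors, $(\cdot)^+$ and $\le$ are meant componentwise, and $|\vec x|\coloneqq\sum_j x_j$. The $j$-th unit vector is $\vec e_j$, and $\vec 1_J\coloneqq\sum_{j\in J}\vec e_j$. Further, $\vec\beta\coloneqq(\beta_1,\dots,\beta_d)$ and $\vec l_t\coloneqq(l_{t,1},\dots,l_{t,d})$. Appendix~\ref{sec:variables} lists the main variables.

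\section{Randomized Online Algorithm}
\label{sec:alg}

We call the operating costs \emph{ordered} if $l_{t,1}\ge\dots\ge l_{t,d}$ for all $t$. In the basic setting, this is achieved by numbering the types suitably. In this section, we give an $R_d$-competitive algorithm for ordered costs. The order is not needed until the proof of Theorem~\ref{thm:upper}.

Let $Q\coloneqq\prod_{j}[0:m_j]$ be the set of all configurations, and let $Q_t\coloneqq\{\vec x\in Q: |\vec x|\ge\lambda_t\}$ be the set of those that are feasible in slot $t$. Put $Q_0\coloneqq\{\vec0\}$, $\vec l_0\coloneqq\vec0$ and $H_0(\vec 0)\coloneqq0$. For $t\ge1$ and $\vec x\in Q$, let
\begin{equation}\label{eq:H}
H_t(\vec x)\coloneqq\min_{\vec y\in Q_{t-1}}\Big(H_{t-1}(\vec y)+\vec l_{t-1}\cdot\vec y+\vec\beta\cdot(\vec x-\vec y)^+\Big).
\end{equation}
This is the least cost of serving the slots $1,\dots,t-1$ and then switching to $\vec x$. For $t\ge 0$ and $\vec p\in\mathbb R^d$, let
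\begin{equation}\label{eq:V}
V_t(\vec p)\coloneqq\min_{\vec x\in Q_t}\big(H_t(\vec x)-\vec p\cdot\vec x\big),
\end{equation}
and let $\vec\xi_t(\vec p)=(\xi_{t,1}(\vec p),\dots,\xi_{t,d}(\vec p))$ be the lexicographically smallest minimizer in~\eqref{eq:V}.

The algorithm has nonzero real parameters $\alpha_1,\dots,\alpha_d$. With
\begin{equation}\label{eq:param}
\delta_j\coloneqq\frac{\alpha_j}{e^{\alpha_j}-1}>0,\qquad \rho_j\coloneqq\alpha_j+\delta_j=\frac{\alpha_j}{1-e^{-\alpha_j}}>0,
\end{equation}
the function $f_j(z)\coloneqq\rho_je^{-\alpha_jz}$ is a probability density on $[0,1]$. It satisfies $f_j(0)=\rho_j$, $f_j(1)=\delta_j$ and $f_j'=-\alpha_jf_j$. For ordered costs we will choose $\alpha_j=R_{j-1}-1$.

\begin{algorithm}[ht]
\caption{Algorithm $\mathcal R$}
\begin{algorithmic}[1]
\For{$j\coloneqq1$ \textbf{to} $d$}
\State Draw $\gamma_j\in[0,1]$ independently with density $f_j$ and set $c_j\coloneqq\gamma_j\beta_j$
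\EndFor
\For{$t\coloneqq1$ \textbf{to} $T$}
\State $\vec x^{\mathcal R}_t\coloneqq\vec\xi_t(\vec c-\vec l_t)$
\EndFor
\end{algorithmic}
\end{algorithm}

In words, $\vec x^{\mathcal R}_t$ is the last configuration of a schedule for the first $t$ slots that minimizes its cost minus the reward $\vec c\cdot\vec x_t$.

\textbf{Structure of optimal schedules}
We begin with an exchange property of $H_t$. It is the usual $\mathrm{M}^\natural$-convexity of minimum-cost flows~\cite{Murota03}, and we include the proof.

\begin{lemma}[Exchange]\label{lem:exchange}
Let $t\ge1$ and $\vec x,\vec y\in Q$ with $x_j>y_j$. There is a vector $\vec v$ with $\vec x-\vec v\in Q$, $\vec y+\vec v\in Q$ and
\[
H_t(\vec x-\vec v)+H_t(\vec y+\vec v)\le H_t(\vec x)+H_t(\vec y),
\]
such that either $\vec v=\vec e_j$ and $|\vec x|>|\vec y|$, or $\vec v=\vec e_j-\vec e_i$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Consider a network with nodes $u_1,\dots,u_{t+1}$ and $u_{s,i}$ for $s\in[t]$, $i\in[d]$. Identify $u_{t+1,i}$ with $u_{t+1}$ for all $i$. A sequence of configurations $\vec x_1,\dots,\vec x_t$ defines the following flows for $s\in[t]$ and $i\in[d]$.
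\begin{itemize}
\item The \emph{server arc} $u_{s,i}\to u_{s+1,i}$ carries $x_{s,i}$. Its flow must lie in $[0,m_i]$. One unit costs $l_{s,i}$ if $s<t$, and nothing if $s=t$.
\item The \emph{switching arc} $u_s\to u_{s,i}$ carries $x_{s,i}-x_{s-1,i}$. Its flow $z$ may have either sign and costs $\beta_i(z)^+$.
\item The \emph{demand arc} $u_{s+1}\to u_s$ carries $|\vec x_s|$ at no cost. If $s<t$, its flow must be at least $\lambda_s$.
\end{itemize}
Flow is conserved at every node. Conversely, a circulation is determined by its values on the server arcs, so every feasible integral circulation has this form. Hence $H_t(\vec x)$ is the least cost of a feasible integral circulation that carries $\vec x$ on the server arcs entering $u_{t+1}$.

Let $\varphi$ and $\psi$ be optimal circulations for $\vec x$ and $\vec y$. By flow decomposition, $\varphi-\psi$ is a sum of unit flows around simple cycles that traverse an arc forwards only if $\varphi>\psi$ on it, and backwards only if $\varphi<\psi$ on it. Since $x_j>y_j$, one of these cycles, say $\chi$, enters $u_{t+1}$ along the server arc of type $j$. It leaves $u_{t+1}$ in one of two ways. If it uses the demand arc, then $|\vec x|>|\vec y|$ and we put $\vec v=\vec e_j$. If it goes backwards along the server arc of a type $i\ne j$, we put $\vec v=\vec e_j-\vec e_i$.

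The cycle visits $u_{t+1}$ only once, so $\varphi-\chi$ and $\psi+\chi$ carry $\vec x-\vec v$ and $\vec y+\vec v$ into $u_{t+1}$. On every arc, their values lie between those of $\varphi$ and $\psi$ and have the same sum. Thus both circulations are feasible. As all arc costs are convex, their total cost is at most that of $\varphi$ and $\psi$.
\end{proof}

The next lemma says that the number of servers of type $j$ cannot drop if the reward of $j$ does not fall and no other reward gains on it.

\begin{lemma}[Monotonicity]\label{lem:mono}
Let $t\ge 1$, $\vec p,\vec q\in\mathbb R^d$ and $j\in[d]$. If $q_j-p_j\ge0$ and $q_j-p_j\ge q_i-p_i$ for all $i\in[d]$, then $\xi_{t,j}(\vec p)\le\xi_{t,j}(\vec q)$.
\end{lemma}

\begin{proof}
Let $\vec x=\vec\xi_t(\vec p)$ and $\vec y=\vec\xi_t(\vec q)$, and suppose that $x_j>y_j$. Take $\vec v$ from Lemma~\ref{lem:exchange}. Both $|\vec x-\vec v|$ and $|\vec y+\vec v|$ lie between $|\vec x|$ and $|\vec y|$, so $\vec x-\vec v$ and $\vec y+\vec v$ belong to $Q_t$. The hypothesis gives $(\vec q-\vec p)\cdot\vec v\ge0$, and therefore
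\[
\big(H_t(\vec x-\vec v)-\vec p\cdot(\vec x-\vec v)\big)+\big(H_t(\vec y+\vec v)-\vec q\cdot(\vec y+\vec v)\big)\le V_t(\vec p)+V_t(\vec q).
\]
Hence $\vec x-\vec v$ is a minimizer for $\vec p$, and $\vec y+\vec v$ is a minimizer for $\vec q$. If the first nonzero entry of $\vec v$ is positive, then $\vec x-\vec v$ precedes $\vec x$ lexicographically. Otherwise $\vec y+\vec v$ precedes $\vec y$. Both cases contradict the definition of $\vec\xi_t$.
\end{proof}

\textbf{Feasibility}
By definition, $\vec x^{\mathcal R}_t$ lies in $Q_t$ and depends only on $\vec c$ and the first $t$ slots. So $\mathcal R$ is an online algorithm and its schedule $X^{\mathcal R}$ is feasible. One step amounts to a minimum-cost circulation in the above network, which has $O(td)$ arcs. To compute $\vec\xi_t(\vec p)$, give the last server arcs the costs $-p_j$, perturbed infinitesimally to break ties, and give the last demand arc the lower bound $\lambda_t$.

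\textbf{Competitiveness}
For the analysis, we append a slot $T+1$ with $\lambda_{T+1}=0$ and $l_{T+1,j}=1+\max_i\beta_i$ for all $j$. Ordered costs remain ordered. We have $H_{T+1}(\vec x)\ge H_{T+1}(\vec0)=\OPT$ for all $\vec x\in Q$, and every entry of $\vec c-\vec l_{T+1}$ is negative. Thus the algorithm chooses $\vec x^{\mathcal R}_{T+1}=\vec0$. Every server that is powered up is also powered down, so we may charge $\beta_j$ at the latter moment:
\begin{equation}\label{eq:Ct}
C(X^{\mathcal R})=\sum_{t=1}^{T+1}C_t,\qquad\text{where}\quad C_t\coloneqq\vec l_t\cdot\vec x^{\mathcal R}_t+\vec\beta\cdot(\vec x^{\mathcal R}_{t-1}-\vec x^{\mathcal R}_t)^+ .
\end{equation}
We will compare $C_t$ with the quantity
\[
\Delta_t(\vec p)\coloneqq V_t(\vec p-\vec l_t)-V_t(\vec p).
\]

\begin{lemma}\label{lem:telescope}
Let $\vec0\le\vec p\le\vec\beta$.
\begin{enumerate}
\item[(a)] For $t\ge1$, the minimum of $H_t(\vec x)-\vec p\cdot\vec x$ over all $\vec x\in Q$ equals $V_{t-1}(\vec p-\vec l_{t-1})$, and it is attained at $\vec\xi_{t-1}(\vec p-\vec l_{t-1})$.
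\item[(b)] $\sum_{t=1}^{T+1}\Delta_t(\vec p)\le\OPT$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\vec\beta\cdot(\vec x-\vec y)^+-\vec p\cdot\vec x\ge-\vec p\cdot\vec y$, with equality for $\vec x=\vec y$. Inserting this into~\eqref{eq:H} gives~(a). Since $Q_t\subseteq Q$, part~(a) implies $V_t(\vec p)\ge V_{t-1}(\vec p-\vec l_{t-1})$. Together with $V_0\equiv0$, this yields
\[
\sum_{t=1}^{T+1}\Delta_t(\vec p)\le V_{T+1}(\vec p-\vec l_{T+1})\le H_{T+1}(\vec0)=\OPT.\qedhere
\]
\end{proof}

We split the step of the algorithm in slot $t$ into two parts. First the demand $\lambda_t$ arrives, which leads from $\vec x^{\mathcal R}_{t-1}$ to $\vec\xi_t(\vec c)$. Then the operating cost is applied, which leads to $\vec\xi_t(\vec c-\vec l_t)$. The first part causes no charge.

\begin{lemma}[Demand causes no power-down]\label{lem:demand}
With probability one, $x^{\mathcal R}_{t-1,j}\le\xi_{t,j}(\vec c)$ for all $t\in[T+1]$ and all $j$ with $\beta_j>0$.
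\end{lemma}

\begin{proof}
Let $\vec x=\vec x^{\mathcal R}_{t-1}$ and $\vec y=\vec\xi_t(\vec c)$, and suppose that $x_j>y_j$. Take $\vec v$ from Lemma~\ref{lem:exchange}. As $|\vec y+\vec v|\ge|\vec y|\ge\lambda_t$, the optimality of $\vec y$ gives $H_t(\vec y+\vec v)-H_t(\vec y)\ge\vec c\cdot\vec v$. The exchange inequality then gives $H_t(\vec x)-H_t(\vec x-\vec v)\ge\vec c\cdot\vec v$. The reverse inequality holds by Lemma~\ref{lem:telescope}(a), so
\[
\vec c\cdot\vec v=H_t(\vec x)-H_t(\vec x-\vec v).
\]
Here $v_j=1$, and $c_j$ has a density and is independent of the other rewards. For fixed $t$, $\vec x$ and $\vec v$, this equation therefore holds with probability zero. There are only finitely many such triples.
\end{proof}

For the second part, fix $t$ and omit it from $V_t$ and $\vec\xi_t$. We cut the vector $\vec l_t$ into \emph{layers}. Sort the types by nonincreasing $l_{t,j}$, breaking ties by index, and let $J_i$ be the set of the first $i$ types. Then $\vec l_t=\sum_{i=1}^dh_i\vec1_{J_i}$ with $h_1,\dots,h_d\ge0$. For ordered costs, $J_i=[i]$. Let $\vec b_i\coloneqq\sum_{k\le i}h_k\vec1_{J_k}$, so that $\vec b_0=\vec0$ and $\vec b_d=\vec l_t$, and define
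\[
F_i(\vec p)\coloneqq V(\vec p-\vec b_i)-V(\vec p-\vec b_{i-1}),\qquad
D_{i,j}(\vec p)\coloneqq\xi_j(\vec p-\vec b_{i-1})-\xi_j(\vec p-\vec b_i).
\]
Note that $\sum_{i}F_i=\Delta_t$.

\begin{lemma}\label{lem:slot}
With probability one, $C_t\le\sum_{i=1}^d\big(F_i(\vec c)+\sum_{j\in J_i}\beta_jD_{i,j}(\vec c)\big)$.
\end{lemma}

\begin{proof}
Since $V(\vec c)\le H_t(\vec x^{\mathcal R}_t)-\vec c\cdot\vec x^{\mathcal R}_t=V(\vec c-\vec l_t)-\vec l_t\cdot\vec x^{\mathcal R}_t$, the operating cost is at most $\Delta_t(\vec c)=\sum_iF_i(\vec c)$.

The vectors $\vec c-\vec b_{i-1}$ and $\vec c-\vec b_i$ differ by $h_i\vec1_{J_i}$. So Lemma~\ref{lem:mono} gives $D_{i,j}(\vec c)\ge0$ for $j\in J_i$ and, with the two vectors swapped, $D_{i,j}(\vec c)\le0$ for $j\notin J_i$. If $\beta_j>0$, then Lemma~\ref{lem:demand} implies
\[
(x^{\mathcal R}_{t-1,j}-x^{\mathcal R}_{t,j})^+\le\big(\xi_j(\vec c)-\xi_j(\vec c-\vec l_t)\big)^+=\Big(\sum_{i=1}^dD_{i,j}(\vec c)\Big)^+\le\sum_{i:\,j\in J_i}D_{i,j}(\vec c).
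\]
Multiply by $\beta_j$ and sum over $j$.
\end{proof}

The following estimate is the core of the analysis. Let $\vec c^{j,0}$ and $\vec c^{j,1}$ denote the vector $\vec c$ with its $j$-th entry replaced by $0$ and by $\beta_j$, respectively. For a nonempty set $J\subseteq[d]$, let
\[
\theta(J)\coloneqq1+\max_{j\in J}\rho_j-\sum_{j\in J}\delta_j .
\]

\begin{lemma}[Cost of a layer]\label{lem:layer}
For every $i\in[d]$, the function $F_i$ is nonnegative and
\[
\E\Big[F_i(\vec c)+\sum_{j\in J_i}\beta_jD_{i,j}(\vec c)\Big]\le\theta(J_i)\,\E[F_i(\vec c)]+\sum_{j=1}^d\delta_j\,\E[F_i(\vec c^{j,1})].
\]
\end{lemma}

\begin{proof}
We drop the index $i$ from $F_i$, $D_{i,j}$, $J_i$ and $h_i$, and we write $\vec b=\vec b_{i-1}$. For any $\vec p,\vec w\in\mathbb R^d$, the function $s\mapsto V(\vec p+s\vec w)$ is a minimum of finitely many affine functions. Its derivative is $-\vec w\cdot\vec\xi(\vec p+s\vec w)$ for all but finitely many $s$. We use this fact twice.

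First, the direction $\vec w=-\vec1_J$ gives
\begin{equation}\label{eq:Fint}
F(\vec p)=\int_0^h\sum_{k\in J}\xi_k(\vec p-\vec b-s\vec1_J)\diff s\ \ge0 .
\end{equation}
Let $j\in J$. The vector $\vec c^{j,0}$ arises from $\vec c$ by lowering only the $j$-th entry. By Lemma~\ref{lem:mono}, $\xi_k(\vec c^{j,0}-\vec b-s\vec1_J)\ge\xi_k(\vec c-\vec b-s\vec1_J)$ for all $k\ne j$. As $\xi_j\ge0$, equation~\eqref{eq:Fint} yields
\[
F(\vec c)-F(\vec c^{j,0})\le\int_0^h\xi_j(\vec c-\vec b-s\vec1_J)\diff s .
\]
The right-hand sides are nonnegative, and their sum over $j\in J$ is $F(\vec c)$. Since all $\rho_j$ are positive, we obtain
\begin{equation}\label{eq:subst}
\sum_{j\in J}\rho_j\big(F(\vec c)-F(\vec c^{j,0})\big)\le\Big(\max_{j\in J}\rho_j\Big)F(\vec c).
\end{equation}

Second, take the direction $\vec w=\beta_j\vec e_j$ and fix all $\gamma_k$ with $k\ne j$. As a function of $\gamma_j$, the value $F(\vec c)$ is continuous and piecewise linear with derivative $\beta_jD_j(\vec c)$. We integrate by parts against $f_j$, using $f_j(1)=\delta_j$, $f_j(0)=\rho_j$ and $f_j'=-\alpha_jf_j$, and then average over the other $\gamma_k$. This gives
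\begin{align}
\E[\beta_jD_j(\vec c)]&=\delta_j\,\E[F(\vec c^{j,1})]-\rho_j\,\E[F(\vec c^{j,0})]+\alpha_j\,\E[F(\vec c)]\notag\\
&=\delta_j\,\E[F(\vec c^{j,1})]+\rho_j\,\E[F(\vec c)-F(\vec c^{j,0})]-\delta_j\,\E[F(\vec c)],\label{eq:parts}
\end{align}
where the second line uses $\alpha_j=\rho_j-\delta_j$.

Sum~\eqref{eq:parts} over $j\in J$, apply~\eqref{eq:subst} and add $\E[F(\vec c)]$. The result is the claimed inequality with the last sum restricted to $j\in J$. The remaining terms are nonnegative by~\eqref{eq:Fint}.
\end{proof}

The recursion~\eqref{eq:R} is exactly what makes $\theta$ vanish on all layers of an ordered cost vector.

\begin{theorem}\label{thm:upper}
For ordered operating costs, and in particular in the basic setting, algorithm $\mathcal R$ with $\alpha_j=R_{j-1}-1$ is $R_d$-competitive.
\end{theorem}

\begin{proof}
We have $\alpha_1=-1$ and $R_1=e/(e-1)>1$. The sequence $(R_j)$ is increasing, so all $\alpha_j$ are nonzero. By~\eqref{eq:R} and~\eqref{eq:param}, $\delta_j=R_j-R_{j-1}$ and $\rho_j=R_j-1$. In every slot $J_i=[i]$, and
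\[
\theta([i])=1+(R_i-1)-(R_i-R_0)=0 .
\]
Lemmas~\ref{lem:slot} and~\ref{lem:layer} thus give $\E[C_t]\le\sum_j\delta_j\,\E[\Delta_t(\vec c^{j,1})]$. Since $\vec0\le\vec c^{j,1}\le\vec\beta$, equation~\eqref{eq:Ct} and Lemma~\ref{lem:telescope}(b) yield
\[
\E[C(X^{\mathcal R})]\le\sum_{j=1}^d\delta_j\,\E\Big[\sum_{t=1}^{T+1}\Delta_t(\vec c^{j,1})\Big]\le\sum_{j=1}^d\delta_j\cdot\OPT=R_d\cdot\OPT.\qedhere
\]
\end{proof}

It remains to determine how fast $R_d$ grows.

\begin{lemma}\label{lem:growth}
We have $R_d<\frac{e}{e-1}d$ for all $d\ge2$, and $R_d=\ln d+\ln\ln d+1+o(1)$ as $d\to\infty$.
\end{lemma}

\begin{proof}
For $j\ge1$, the numbers $r_j\coloneqq R_j-1$ are positive and satisfy $r_{j+1}-r_j=r_j/(e^{r_j}-1)\in(0,1)$. This proves the first claim. The recursion has no positive fixed point, so $r_j\to\infty$ and $r_{j+1}-r_j=(1+o(1))\,r_je^{-r_j}\to0$. On $[r_j,r_{j+1}]$, the derivative of $e^r/r$ is $(1+o(1))\,e^{r_j}/r_j$. Therefore $e^{r_{j+1}}/r_{j+1}-e^{r_j}/r_j\to1$, and hence $e^{r_d}/r_d=(1+o(1))d$. Taking logarithms gives $r_d-\ln r_d=\ln d+o(1)$. It follows that $r_d\sim\ln d$ and $r_d=\ln d+\ln\ln d+o(1)$.
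\end{proof}

\section{Time-Dependent Operating Costs}
\label{sec:time}

If the order of the operating costs can change, then any set of types can occur as a layer. In this case we give all types the same parameter.

\begin{theorem}\label{thm:time}
For arbitrary operating costs $l_{t,j}\ge0$, algorithm $\mathcal R$ with $\alpha_1=\dots=\alpha_d=\alpha>0$ has competitive ratio at most
\[
1+\alpha+\frac{d\alpha}{e^\alpha-1}.
\]
This equals $1+2\ln(d+1)$ for $\alpha=\ln(d+1)$, and $\ln d+\ln\ln d+2+o(1)$ for $\alpha=\ln(1+d\ln(d+1))$.
\end{theorem}

\begin{proof}
Let $\delta=\alpha/(e^\alpha-1)$. Every nonempty set $J$ satisfies $\theta(J)=1+\alpha+\delta-|J|\delta\le1+\alpha$. As $F_i\ge0$, Lemmas~\ref{lem:slot} and~\ref{lem:layer} give
\[
\E[C_t]\le(1+\alpha)\,\E[\Delta_t(\vec c)]+\delta\sum_{j=1}^d\E[\Delta_t(\vec c^{j,1})].
\]
Summing over $t$ and applying Lemma~\ref{lem:telescope}(b) proves the ratio $1+\alpha+d\delta$. The first choice of $\alpha$ gives $d\delta=\alpha$. The second gives $\alpha=\ln d+\ln\ln d+o(1)$ and $d\delta=\alpha/\ln(d+1)=1+o(1)$.
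\end{proof}

\section{Lower Bound}
\label{sec:lower}

We now show that Theorem~\ref{thm:upper} cannot be improved. We construct a random workload on which every online algorithm pays almost $1$ per job, while an optimal schedule pays little more than $1/R_d$ per job.

We work in the basic setting with $m_j=1$ for all $j$ and $\lambda_t\in\{0,1\}$. The costs are chosen later and satisfy
\begin{equation}\label{eq:efficient}
1=\beta_1<\dots<\beta_d\qquad\text{and}\qquad1>l_1>\dots>l_d>0,
\end{equation}
so no type is inefficient. For $0<q<1$, let $\Geo(q)$ be the distribution on $\{1,2,\dots\}$ with $\Pr[G>s]=(1-q)^s$. It has mean $1/q$ and variance at most $1/q^2$.

A \emph{gap of level $j$} is a run of slots without jobs whose length has distribution $\Geo(l_j/\beta_j)$. We define random gaps $\mu_1,\dots,\mu_d$ recursively. A $\mu_1$-gap is a gap of level $1$. For $j\ge2$, a $\mu_j$-gap is a gap of level $j$ with probability $1/\beta_j$, and a $\mu_{j-1}$-gap otherwise. The workload $\sigma_{j,n}$ consists of $n$ slots with one job each, separated by independent $\mu_j$-gaps. We write $\OPT_j(\sigma)$ for the least cost of serving a workload $\sigma$ with the types $1,\dots,j$.

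\begin{lemma}\label{lem:online}
Every deterministic online algorithm has expected cost at least $(n-1)\big(1-\sum_{i=2}^d1/\beta_i\big)$ on $\sigma_{d,n}$.
\end{lemma}

\begin{proof}
We again charge $\beta_j$ to the slot in which a server is powered down. Condition on the workload up to and including one of the first $n-1$ jobs. Some server, say of type $j$, is active in the slot of this job. Let $s\in\{0,1,\dots,\infty\}$ be the number of consecutive further slots for which the algorithm would keep it active if no job arrived. If the next gap has length $G$, then the slots of this gap are charged at least
\[
l_j\min(G,s)+\beta_j\cdot\mathbf 1[G>s].
\]
If the gap has level $j$, then with $q=l_j/\beta_j$ the expectation of this term is
\[
l_j\,\frac{1-(1-q)^s}{q}+\beta_j(1-q)^s=\beta_j .
\]
The gap has level $j$ with probability $\frac1{\beta_j}\prod_{i>j}(1-1/\beta_i)\ge\frac1{\beta_j}\big(1-\sum_{i=2}^d1/\beta_i\big)$. Summing over the $n-1$ gaps proves the lemma.
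\end{proof}

To bound the offline cost, we add one server type at a time. The use of the new type is governed by the following \emph{interval problem}. Given numbers $a_1,g_1,\dots,a_k,g_k\ge0$, choose disjoint intervals in $[k]$. An interval $[i:i']$ costs $1+g_i+\dots+g_{i'-1}$, and an index $i$ that lies in no interval costs $a_i$. Let $A_k$ be the least total cost.

\begin{lemma}\label{lem:interval}
Let $R>1$ and $R'\coloneqq R+(R-1)/(e^{R-1}-1)$. Let the $a_i$ be exponential with rate $R$ and the $g_i$ exponential with rate $1$, all independent. Then $\E[A_k]\le k/R'+1$.
\end{lemma}

\begin{proof}
Let $B_i$ be the least cost of handling the indices $1,\dots,i$ and paying for an interval that reaches $i+1$. Then $A_0=0$, $B_0=1$ and
\[
A_i=\min(A_{i-1}+a_i,\;B_{i-1}),\qquad B_i=\min(A_i+1,\;B_{i-1}+g_i).
\]
This recursion is monotone and commutes with adding a constant to both variables. So if we start it with $B_0=1-z_0$ for some $z_0\in[0,1]$, then $A_k$ decreases by at most $1$. It suffices to find a random $z_0$, independent of all $a_i$ and $g_i$, for which the modified recursion has $\E[A_k]=k/R'$.

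Put $z_i\coloneqq1-(B_i-A_i)$ and $z_i'\coloneqq\min(1,z_{i-1}+a_i)$. The recursion becomes
\[
A_i-A_{i-1}=z_i'-z_{i-1},\qquad z_i=(z_i'-g_i)^+ .
\]
Let $\alpha\coloneqq R-1$, $I\coloneqq\int_0^1e^{-\alpha v}\diff v$ and $\pi\coloneqq1/(1+I)$. Let $z_0$ have an atom of mass $\pi$ at $0$ and density $\pi e^{-\alpha v}$ on $(0,1)$. For $v\in(0,1]$,
\begin{equation}\label{eq:cross}
\Pr[z_0\le v<z_0+a_1]=\pi e^{-Rv}+\int_0^v\pi e^{-\alpha s}e^{-R(v-s)}\diff s=\pi e^{-\alpha v}.
\end{equation}
Since $a_1$ is exponential with rate $R$, it follows that $z_1'$ has density $R\pi e^{-\alpha v}$ on $(0,1)$ and an atom of mass $\pi e^{-\alpha}$ at $1$. The density of $z_1$ at $v\in(0,1)$ is therefore
\[
\pi e^{-\alpha}e^{-(1-v)}+\int_v^1R\pi e^{-\alpha s}e^{-(s-v)}\diff s=\pi e^{-\alpha v},
\]
and its remaining mass lies at $0$. So $z_1$, and by induction every $z_i$, has the same distribution as $z_0$. Integrating~\eqref{eq:cross} over $v$, we get
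\[
\E[A_i-A_{i-1}]=\E[z_1'-z_0]=\pi I=\frac1{1+1/I}=\frac1{R'},
\]
because $1/I=\alpha+\alpha/(e^\alpha-1)$.
\end{proof}

\begin{lemma}\label{lem:offline}
For every $j\ge1$ and $\epsilon>0$, there are costs $\beta_1,\dots,\beta_j$ and $l_1,\dots,l_j$ as in~\eqref{eq:efficient} and a constant $K\ge0$ such that $\sum_{i=2}^j1/\beta_i\le\epsilon$ and
\[
\E[\OPT_j(\sigma_{j,n})]\le(1/R_j+\epsilon)\,n+K\qquad\text{for all }n\ge1 .
\]
\end{lemma}

\begin{proof}
If $Y$ is exponential with rate $1$, then $G=\lceil-Y/\ln(1-q)\rceil$ has distribution $\Geo(q)$ and satisfies
\begin{equation}\label{eq:couple}
qG\le Y+q .
\end{equation}
We generate geometric variables in this way and argue by induction on $j$.

Let $j=1$ and $l_1=\min(\epsilon,1)/2$. A gap of length $G$ can be handled at cost $\min(1,l_1G)\le\min(1,Y)+l_1$, either by restarting the server or by keeping it active. Since $\E[\min(1,Y)]=1-1/e=1/R_1$, the expected total cost is at most $1+(1/R_1+2l_1)\,n$.

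Let $j\ge2$, $R\coloneqq R_{j-1}>1$ and $\eta\coloneqq\epsilon/4$. Take the costs of the first $j-1$ types and a constant $K'$ from the induction hypothesis for $\eta$. Let $M-1$ be the mean length of a $\mu_{j-1}$-gap. Choose $\beta=\beta_j>\beta_{j-1}$ and $l=l_j\in(0,l_{j-1})$ with
\[
K'+2\le\eta\beta\qquad\text{and}\qquad lM\le\eta .
\]
Then $\sum_{i=2}^j1/\beta_i\le2\eta\le\epsilon$.

Consider an infinite sequence of jobs separated by independent $\mu_j$-gaps. The gaps of level $j$ cut it into \emph{bursts}. Burst $i$ contains $N_i\sim\Geo(1/\beta)$ jobs and is followed by a gap of length $G_i\sim\Geo(l/\beta)$. All these variables are independent. We generate $N_i$ and $G_i$ from exponential variables $Y_i$ and $Y_i'$, and we set $a_i\coloneqq Y_i/R$ and $g_i\coloneqq Y_i'$. By~\eqref{eq:couple},
\[
N_i/R\le\beta a_i+1\qquad\text{and}\qquad lG_i\le\beta g_i+1 .
\]
Conditioned on all $Y_i$ and $Y_i'$, burst $i$ is distributed as $\sigma_{j-1,N_i}$.

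We serve the first $k$ bursts according to an optimal solution of the interval problem for these $a_i$ and $g_i$. For each chosen interval $[i:i']$, the server of type $j$ runs from the start of burst $i$ to the end of burst $i'$. Every other burst is served optimally with the types $1,\dots,j-1$. The intervals depend only on the $Y_i$ and $Y_i'$. Conditioned on these variables, the expected costs are as follows.
\begin{itemize}
\item A burst $i$ outside the intervals costs at most $(1/R+\eta)N_i+K'\le\beta a_i+\eta N_i+K'+1$.
\item A burst $i$ inside an interval has operating cost at most $lMN_i\le\eta N_i$.
\item A gap $G_i$ inside an interval has operating cost at most $\beta g_i+1$.
\item Each interval causes the switching cost $\beta$.
\end{itemize}
The total is at most $\beta A_k+\sum_{i=1}^k(\eta N_i+K'+2)$. By Lemma~\ref{lem:interval} and $\E[N_i]=\beta$, the first $k$ bursts are thus served at expected cost at most
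\[
\beta k\,(1/R_j+2\eta)+\beta .
\]

The first $n$ jobs of the sequence form the workload $\sigma_{j,n}$. Use the above schedule with $k=\lceil n/\beta\rceil$ and cut it off after job $n$. Serve each of the remaining $(n-\sum_{i\le k}N_i)^+$ jobs separately with type $1$, at cost $\beta_1+l_1\le2$. The sum $\sum_{i\le k}N_i$ has mean $k\beta\ge n$ and variance at most $k\beta^2$, so the expected number of remaining jobs is at most $\beta\sqrt k$. Hence
\[
\E[\OPT_j(\sigma_{j,n})]\le(n+\beta)(1/R_j+2\eta)+\beta+2\beta\sqrt{\lceil n/\beta\rceil}.
\]
As $2\eta<\epsilon$, this is at most $(1/R_j+\epsilon)\,n+K$ for a suitable constant $K$.
\end{proof}

\begin{theorem}\label{thm:lower}
No randomized online algorithm for the basic setting with $d$ server types has a competitive ratio below $R_d$. This remains true if $m_j=1$ for all $j$, no type is inefficient, $\lambda_t\in\{0,1\}$ for all $t$, and an additive constant depending on the server costs is allowed.
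\end{theorem}

\begin{proof}
Suppose that an algorithm has ratio $r$ in this sense. Let $\epsilon\in(0,1)$, and take the costs and the constant $K$ from Lemma~\ref{lem:offline} with $j=d$. On every workload, the expected cost of the algorithm is at most $r\cdot\OPT+K_0$ for some constant $K_0$. Lemma~\ref{lem:online} applies to each outcome of its random choices. Averaging over $\sigma_{d,n}$ therefore gives
\[
(1-\epsilon)(n-1)\le r\big((1/R_d+\epsilon)\,n+K\big)+K_0 .
\]
Letting $n\to\infty$ shows that $r\ge(1-\epsilon)/(1/R_d+\epsilon)$. Since $\epsilon$ was arbitrary, $r\ge R_d$.
\end{proof}

Theorems~\ref{thm:upper}, \ref{thm:time} and~\ref{thm:lower} and Lemma~\ref{lem:growth} combine to the following result.

\begin{corollary}
For every $d\ge1$, the optimal randomized competitive ratio is exactly $R_d$, both in the basic setting and for ordered time-dependent operating costs. For arbitrary time-dependent operating costs, it lies between $R_d$ and $R_d+1+o(1)$.
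\end{corollary}

\section{Summary}
We have determined the randomized competitive ratio of right-sizing a data center with $d$ server types in the model of~\cite{AQ21a}. It equals $R_d=\ln d+\ln\ln d+1+o(1)$, whereas the deterministic ratio is $2d$. The optimal algorithm draws $d$ random numbers once and solves one minimum-cost flow problem per time slot. Two questions about more general models remain open. For arbitrary time-dependent operating costs, our bounds differ by an additive term of $1+o(1)$. Our analysis also does not cover the load-dependent costs of~\cite{AQ21b}, because the flow representation behind Lemma~\ref{lem:exchange} is not available there.

\appendix
\section{Variables}
\label{sec:variables}

\begingroup
\small
\renewcommand{\arraystretch}{1.2}
\begin{longtable}{|l|p{12cm}|}
\hline
\textbf{Variable} & \textbf{Description}\\
\hline
\endhead
\hline
\endfoot
$A_k$ & Optimal value of the interval problem (Section~\ref{sec:lower})\\
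$\alpha_j$ & Parameter of algorithm $\mathcal R$ for type $j$\\
$\beta_j$, $l_{t,j}$, $m_j$ & Switching cost, operating cost and number of servers of type $j$\\
$\vec c$ & Random rewards, $c_j=\gamma_j\beta_j$, where $\gamma_j$ has density $f_j$\\
$\vec c^{j,0}$, $\vec c^{j,1}$ & The vector $\vec c$ with $c_j$ replaced by $0$ and by $\beta_j$\\
$C_t$ & Cost charged to slot $t$, see~\eqref{eq:Ct}\\
$D_{i,j}$ & Decrease in the number of servers of type $j$ caused by layer $i$\\
$\delta_j$, $\rho_j$ & The values $f_j(1)$ and $f_j(0)$, see~\eqref{eq:param}\\
$\Delta_t(\vec p)$ & The difference $V_t(\vec p-\vec l_t)-V_t(\vec p)$\\
$F_i$ & Contribution of layer $i$ to $\Delta_t$\\
$H_t(\vec x)$ & Least cost of serving the slots before $t$ and switching to $\vec x$\\
$J_i$, $h_i$ & Set of types and height of layer $i$\\
$\lambda_t$ & Job volume in slot $t$\\
$Q$, $Q_t$ & All configurations, and those that are feasible in slot $t$\\
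$R_d$ & Optimal randomized competitive ratio, see~\eqref{eq:R}\\
$\sigma_{j,n}$ & Random workload of $n$ jobs separated by $\mu_j$-gaps\\
$V_t(\vec p)$, $\vec\xi_t(\vec p)$ & Minimum and minimizer of $H_t(\vec x)-\vec p\cdot\vec x$ over $Q_t$\\
\end{longtable}
\endgroup

\end{document}
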